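\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
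\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}

\title{The Seiberg--Witten Equivalence\\ for Arbitrary Star Products\\ and Beyond Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This work has two aims. The first is to construct classical gauge theories on a space-time with an arbitrary star product, which is the programme set out in the thesis of Wei{\ss} \cite{Weiss}. The second is to prove that the equivalence of commutative and noncommutative gauge fields, which Seiberg and Witten \cite{SW} obtained for formal power series, holds at finite values of the noncommutativity.

\subsection*{Motivation}

Let $P\to M$ be a principal fibre bundle and $\star$ a star product on $M$. By the main theorem of \cite{BNWW,Weiss}, the functions on $P$ can be deformed into an invariant right module for $\star$, uniquely up to equivalence. This describes the matter fields of a gauge theory, but not its gauge potentials. Wei{\ss} conjectured that the Seiberg--Witten map should be understood as a rule which assigns a deformed module structure to each gauge potential. He also named what is missing for a complete theory: an explicit construction beyond the symplectic case, deformed fibre metrics, and actions which are invariant under the noncommutative gauge transformations.

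For the Weyl--Moyal product the formal theory is well developed. Seiberg and Witten characterized their map by a differential equation in the Poisson tensor $\theta$. Jur\v{c}o, Schraml, Schupp and Wess \cite{JSSW} treated arbitrary gauge algebras. Cohomological proofs are given in \cite{BGH,Brace} and recursive solutions in \cite{UY}. The map has been extended to star products built from commuting vector fields \cite{AC}, to bundles over tori \cite{AD}, and to Fedosov star products \cite{Dobrski}. For recent work based on Drinfel'd twists see \cite{BM}. For Kontsevich's star products Jur\v{c}o, Schupp and Wess \cite{JSW} constructed a Seiberg--Witten map in terms of covariant coordinates, and reached nonabelian groups through extra dimensions. There the potential enters through its contraction with the Poisson tensor.

A general star product presents two difficulties. First, partial derivatives are not derivations, and the algebra of differential forms usually has no compatible deformation \cite{BeggsMajid,Hawkins}. It is therefore unclear how the noncommutative gauge group should act on potentials. The bootstrap programme \cite{BBKL} looks for such an action order by order, and Kupriyanov and Szabo \cite{KS} solved its semiclassical version. Second, the usual proof of the gauge invariance of an action needs a trace, and a trace density exists only for unimodular Poisson structures. This excludes $\kappa$-Minkowski space, for instance. The review \cite{HMW} discusses both problems.

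Much less is known at finite $\theta$, even for the Weyl--Moyal product. Seiberg and Witten solved their equation for constant abelian field strength and found a pole. Okawa and Ooguri \cite{OO} gave an exact expression for the commutative abelian field strength in terms of the noncommutative field. We know of no theorem which says that the equation has solutions for general fields, or that these solutions identify the gauge orbits. The equation is nonlinear and nonlocal, and it loses a derivative.

\subsection*{Results of the work}

The main result is Theorem~\ref{thm:main}. It holds for Moyal space and for the deformation of any compact manifold along a torus action, in particular for noncommutative tori.

\medskip
\emph{The Seiberg--Witten equation has a unique smooth solution for every smooth $\mathrm{U}(N)$ gauge potential, on an interval whose length is bounded below in terms of one Sobolev norm. At finite $\theta$ it gives a homeomorphism from an open set of commutative potentials onto an open set of noncommutative ones. Two potentials are gauge equivalent if and only if their images are. The Taylor series of this map is the formal Seiberg--Witten map.}

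\medskip
The two open sets contain all sufficiently weak fields when $\theta$ is given, and any given field when $\theta$ is small. In the compact case the result extends to nontrivial bundles. Some restriction is necessary, since solutions can break down at finite $\theta$. The proof rests on the observation that the equation becomes a symmetric hyperbolic system when the field strength is treated as an independent unknown.

For arbitrary star products we prove the following, see Theorems~\ref{thm:closed} and \ref{thm:conjecture}.

\medskip
\emph{For every star product and every structure group there is a closed formula which assigns a deformed module structure to each principal connection, locally and gauge covariantly. Such assignments are the same as Seiberg--Witten maps modulo field-dependent noncommutative gauge transformations, and they are unique up to covariant equivalence.}

\medskip
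This confirms the conjecture of Wei{\ss}. The formula involves only the star product and parallel transport along geodesic polygons. The remaining parts of his programme are Proposition~\ref{prop:metric} and Theorems~\ref{thm:action} and \ref{thm:group}.

\medskip
\emph{For every Hermitian star product the noncommutative unitary gauge group acts locally on the gauge potentials, with the correct classical limit. This action is unique up to a local redefinition of the potentials. There is an explicit invariant Yang--Mills Lagrangian with matter, whether or not the star product has a trace. For the Weyl--Moyal product it gives the usual noncommutative Yang--Mills action.}

\subsection*{Applications and outlook}

\begin{itemize}
\item Composing with the inverse of the map of Theorem~\ref{thm:main} turns each gauge invariant observable of the commutative theory into an exactly invariant observable of weak noncommutative fields.
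\item The infinitesimal form of Theorem~\ref{thm:group} gives gauge transformations of potentials which close on the star commutator to all orders, for any rank and on nontrivial bundles. This is the closure condition studied in \cite{BBKL,KS}.
\item The equivalence concerns fields and gauge transformations. It does not identify the two Yang--Mills actions. Our results for general star products are formal, and at finite $\theta$ we do not determine the maximal domain of the map.
\end{itemize}

\subsection*{Outline of the work}

Section~\ref{sec:defs} contains the definitions, and Section~\ref{sec:closed} the closed formula. Fibre metrics and actions are constructed in Section~\ref{sec:actions}, and the gauge group is treated in Section~\ref{sec:group}. Section~\ref{sec:finite} proves the equivalence at finite $\theta$ and can be read independently.

\section{Star products and gauge fields}\label{sec:defs}

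In Sections~\ref{sec:defs} to \ref{sec:group}, $M$ is a manifold with a differential star product $\star$, and $\A=(C^\infty(M)[[\lambda]],\star)$. We fix a torsion-free covariant derivative on $M$ in order to join nearby points by geodesics.

The $n$-fold star product is a series of multidifferential operators. It can be applied to any smooth function $\Theta(y_1,\dots,y_n)$ defined near the diagonal of $M^n$: one differentiates in each $y_i$ as prescribed and restricts to the diagonal. We write $\mu[\Theta]$ for the result, and treat all other variables as parameters. A multidifferential operator is determined by its values on products $a_1(y_1)\cdots a_n(y_n)$. By associativity, $\mu$ may therefore be computed by first applying it to any group of consecutive variables.

\begin{definition}[Deformation quantization of a submersion \cite{BNWW,Weiss}]
A deformation quantization of a surjective submersion $\pp:P\to M$ is a right $\A$-module structure $f\bullet a=f\,\pp^*a+O(\lambda)$ on $C^\infty(P)[[\lambda]]$ given by bidifferential operators. An equivalence is a module isomorphism $\id+O(\lambda)$ given by differential operators. For a principal $G$-bundle both have to be $G$-invariant. Deformations of vector bundles are defined in the same way.
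\end{definition}

We call a formal series of maps between spaces of fields \emph{local} if each coefficient, evaluated at $x$, is a smooth function of $x$ and of a finite jet of the arguments at $x$. Local maps extend to formal series of fields by Taylor expansion. A local map of the form $\id+O(\lambda)$ has a local inverse.

For the next definition let a Lie group $G$ act on a finite dimensional complex vector space $W$. A gauge transformation $g:M\to G$ acts on potentials $A\in\Omega^1(M,\mathfrak g)$ by $g\cdot A=gAg^{-1}-\D g\,g^{-1}$.

\begin{definition}[Seiberg--Witten map]\label{def:SW}
A Seiberg--Witten map is a family $\Phi_A=\id+O(\lambda)$ of series of differential operators on $C^\infty(M,W)$, local in $A$, such that
\begin{equation}\label{eq:SWmatter}
\Phi_{g\cdot A}(g\psi)=\hat g\star\Phi_A\psi
\end{equation}
for some $\hat g=\hat g(g,A)\in\A\otimes\End W$. A local family $\bullet_A$ of deformations of $M\times W$ is \emph{covariant} if $g(\psi\bullet_Aa)=(g\psi)\bullet_{g\cdot A}a$.
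\end{definition}

If a series $X=X_0+O(\lambda)$ of differential operators is a derivation of $\star$, one also wants a local potential $\hat A_X=A(X_0)+O(\lambda)$ with
\begin{equation}\label{eq:SWpotential}
\hat A_X(g\cdot A)=\hat g\star\hat A_X(A)\star\hat g^{-1}-X\hat g\star\hat g^{-1}.
\end{equation}
For the Weyl--Moyal product and $X=\partial_i$ this is the condition of \cite{SW}. A general star product has too few derivations to describe potentials in this way. Section~\ref{sec:group} provides the replacement.

\section{A closed formula for the deformed module structure}\label{sec:closed}

The construction in \cite{BNWW,Weiss} is recursive and uses the vanishing of a Hochschild cohomology, see also \cite{DESW} for global homotopies. We proceed differently. A connection makes $C^\infty(P)$ a direct summand of a module which has an obvious deformation, and we deform the projection by Fedosov's formula for idempotents \cite{Fedosov}. This adapts the treatment of vector bundles in \cite{BW}.

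Let $\pp:P\to M$ be a surjective submersion with a connection $\omega$. For $(u,y)\in P\times M$ near the graph of $\pp$, lift the short geodesic from $\pp(u)$ to $y$ horizontally, starting at $u$. Let $\tau(u,y)$ be the end point. Then $\pp(\tau(u,y))=y$ and $\tau(u,\pp(u))=u$.

Let $\J$ be the space of formal series of germs of smooth functions on $P\times M$ along the graph. It is a right $\A$-module by $\Psi\star a=\mu[\Psi(u,y_1)a(y_2)]$. Define
\begin{equation}
(\sss f)(u,y)=f(\tau(u,y)),\qquad (\qq\Psi)(u)=\Psi(u,\pp(u)),\qquad
\ee\Psi=\mu[\Psi(\tau(u,y_1),y_2)].
\end{equation}
We have $\qq\sss=\id$ and $\ee=\sss\qq+O(\lambda)$. Hence $\ee-\ee^2=O(\lambda)$, and the series
\begin{equation}\label{eq:ehat}
\hat\ee=\tfrac12+\bigl(\ee-\tfrac12\bigr)\sum_{j=0}^\infty\binom{2j}{j}(\ee-\ee^2)^j
\end{equation}
converges in the $\lambda$-adic topology. Put $I=\hat\ee\sss$.

\begin{lemma}[The deformed projection]\label{lem:projection}
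The operator $\hat\ee$ is an idempotent endomorphism of the module $\J$. The map $I$ is a bijection from $C^\infty(P)[[\lambda]]$ onto $\hat\ee\J$, with inverse $(\qq I)^{-1}\qq$.
\end{lemma}

\begin{proof}
Both $\ee(\Psi\star a)$ and $(\ee\Psi)\star a$ equal $\mu[\Psi(\tau(u,y_1),y_2)a(y_3)]$. So $\ee$ and $\hat\ee$ are module maps. The sum in \eqref{eq:ehat} is an inverse square root of $1-4(\ee-\ee^2)=(2\ee-1)^2$. Thus $(2\hat\ee-1)^2=1$, which says that $\hat\ee$ is idempotent.

Since $\hat\ee=\sss\qq+O(\lambda)$, the map $\qq I=\id+O(\lambda)$ is invertible. If $\Psi=\hat\ee\Psi$ and $\qq\Psi=0$, the lowest coefficient of $\Psi$ satisfies $\Psi_r=\sss\qq\Psi_r=0$. So $\qq$ is injective on $\hat\ee\J$, and the claim follows.
\end{proof}

Any deformation quantization $\bullet$ is bidifferential, and so extends to a map $\rho:\J\to C^\infty(P)[[\lambda]]$ with $\rho(f\otimes a)=f\bullet a$. In the next theorem, operators on $P$ act on $\J$ through the variable $u$, and operators on $M$ act through $y$.

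\begin{theorem}[The closed formula]\label{thm:closed}
For every connection $\omega$ the formula
\begin{equation}\label{eq:closed}
f\bullet_\omega a=(\qq\hat\ee\sss)^{-1}\,\qq\hat\ee(\sss f\star a)
\end{equation}
defines a deformation quantization of $\pp:P\to M$ with the following properties.
\begin{enumerate}
\item If $\varphi:(P',\omega')\to(P,\omega)$ is a smooth map over $M$ which preserves horizontal vectors, then $\varphi^*(f\bullet_\omega a)=\varphi^*f\bullet_{\omega'}a$. For principal connections, $\bullet_\omega$ is $G$-invariant, gauge covariant and local in $\omega$.
\item For any deformation quantization $\bullet$, the map $\rho I$ is an equivalence from $\bullet_\omega$ to $\bullet$.
\item The map $B\mapsto I^{-1}\hat\ee BI=B+O(\lambda)$ is a bijection from the series of vertical differential operators onto the commutant of $\bullet_\omega$ within the series of differential operators.
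\item For a derivation $X=X_0+O(\lambda)$ of $\star$, the operator $\hat\nabla_X=I^{-1}\hat\ee XI$ deforms the horizontal lift of $X_0$ and satisfies $\hat\nabla_X(f\bullet_\omega a)=\hat\nabla_Xf\bullet_\omega a+f\bullet_\omega Xa$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:projection}, \eqref{eq:closed} reads $I(f\bullet_\omega a)=If\star a$. So it is a module structure, and its classical limit is $f\,\pp^*a$. Write $\tau(u,y_1,\dots,y_n)$ for the result of transporting $u$ successively to $y_1,\dots,y_n$. Then
\[
\qq\ee^n(\sss f\star a)(u)=\mu\bigl[f(\tau(u,y_1,\dots,y_{n+1}))\,a(y_{n+2})\bigr](\pp(u)).
\]
By the chain rule this is a series of bidifferential operators in $f$ and $a$. Its coefficients are polynomials in the derivatives of $\tau$ along the graph. The same then holds for \eqref{eq:closed}.

A map $\varphi$ as in (i) intertwines the transports $\tau$, and hence $\sss$, $\qq$ and $\ee$. This applies to the principal action and to gauge transformations. In a local gauge the Dyson series shows that the derivatives of $\tau$ along the graph are polynomials in the derivatives of the potential. This proves (i).

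The identity $\rho(\Psi\star a)=\rho(\Psi)\bullet a$ holds for $\Psi=f\otimes b$. Both sides are differential operators in $\Psi$, so it holds on all of $\J$. Since $\rho=\qq+O(\lambda)$, we get (ii).

An operator $B$ in the variable $u$ is an endomorphism of the module $\J$. If $B$ is vertical, then $\qq B=B\qq$, so the classical limit of $I^{-1}\hat\ee BI$ is $\qq B\sss=B$. The lowest coefficient of any element of the commutant is vertical. Subtracting its image and iterating proves (iii). Finally, $X(\Psi\star a)=X\Psi\star a+\Psi\star Xa$, and $\qq X_0\sss$ is the horizontal lift of $X_0$. This gives (iv).
\end{proof}

By $G$-invariance the construction passes to the sections $C^\infty(P,W)^G$ of an associated vector bundle $E$ with covariant derivative $\nabla$. Let $U(x,y):E_y\to E_x$ be the parallel transport along short geodesics. Then $\J$ consists of germs $\Psi(x,y)\in E_x$ along the diagonal, and
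\begin{equation}\label{eq:vectorcase}
(\sss\psi)(x,y)=U(x,y)\psi(y),\qquad \ee\Psi=\mu[U(x,y_1)\Psi(y_1,y_2)].
\end{equation}
We write $\bullet_\nabla$ and $I_\nabla$, or $\bullet_A$ and $I_A$ for a trivial bundle. Theorem~\ref{thm:closed} holds for vector bundles with the same proof, where the vertical operators are now the sections of $\End E$.

\begin{theorem}[Seiberg--Witten maps and module structures]\label{thm:conjecture}
Let $\star$, $G$ and $W$ be arbitrary.
\begin{enumerate}
\item Let $\Phi_A\psi$ be the series obtained from \eqref{eq:ehat} by replacing, in each term, the power $\ee^n$ with
\begin{equation}\label{eq:wilson}
\mu\bigl[U(y_0,y_1)U(y_1,y_2)\cdots U(y_n,y_{n+1})\,\psi(y_{n+1})\bigr].
\end{equation}
Then $\Phi$ is a Seiberg--Witten map. For each derivation $X$ the equation $X\xi+\hat A_X\star\xi=\Phi_A\hat\nabla_X\Phi_A^{-1}\xi$ defines a solution of \eqref{eq:SWpotential}.
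\item Assign to a Seiberg--Witten map $\Phi'$ the family $\psi\bullet'_Aa=\Phi_A'^{-1}(\Phi'_A\psi\star a)$. This induces a bijection from Seiberg--Witten maps, modulo left star multiplication by local matrices $K_A=1+O(\lambda)$, onto covariant families of deformations.
\item Every Seiberg--Witten map has the form $\Phi'_A\psi=K_A\star\Phi_AT_A^{-1}\psi$, where $T_A=\id+O(\lambda)$ is local and $T_{g\cdot A}\,g=g\,T_A$.
\end{enumerate}
\end{theorem}

\begin{proof}
The endomorphisms of the free module $\A\otimes W$ are the left star multiplications by matrices. Hence \eqref{eq:SWmatter} says exactly that $\Phi'_{g\cdot A}\,g\,\Phi_A'^{-1}$ is a module map. This is the covariance of $\bullet'_A$.

Let $\rho$ belong to the free module. Then \eqref{eq:wilson} is $\rho\,\ee^n\sss\psi$, so $\Phi_A=\rho I_A$. By Theorem~\ref{thm:closed}, the family attached to $\Phi$ is the covariant family $\bullet_A$. Thus $\Phi$ is a Seiberg--Witten map. The operator $\Phi_A\hat\nabla_X\Phi_A^{-1}-X$ is a module map, which defines $\hat A_X$. The gauge covariance of $\hat\nabla_X$ gives \eqref{eq:SWpotential}.

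Every covariant family $\bullet'_A$ comes from a Seiberg--Witten map. Indeed, choose a basis $w_i$ of $W$ and put $\Phi_A'^{-1}(\sum\xi^iw_i)=\sum w_i\bullet'_A\xi^i$. Two maps give the same family if and only if they differ by an automorphism of the free module. This proves (ii).

For (iii) let $\rho'_A$ belong to $\bullet'_A$. Then $T_A=\rho'_AI_A$ is a local and covariant equivalence from $\bullet_A$ to $\bullet'_A$. So $\Phi'_AT_A$ and $\Phi_A$ give the same family, and (ii) applies.
\end{proof}

\section{Fibre metrics and actions}\label{sec:actions}

In this section and the next, $\star$ is Hermitian, so that $\overline{a\star b}=\bar b\star\bar a$ with $\bar\lambda=\lambda$. Let $(E,h)$ be a Hermitian vector bundle with a unitary connection $\nabla$. We approximate $\ee$ by finite matrices, in the spirit of the universal connections of Narasimhan and Ramanan \cite{NR}.

\begin{lemma}[Frames]\label{lem:frames}
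Let $k\ge1$. Over a chart on which $E$ is trivial there are a bundle map $u$ from $E$ to some $\mathbb C^n$ and a constant invertible Hermitian matrix $\eta$ with the following property. For $v=u^*\eta$, the kernel $K(x,y)=v(x)u(y)$ has the same $k$-jet as $U(x,y)$ along the diagonal.
\end{lemma}

\begin{proof}
Choose a unitary trivialization. The Taylor polynomial $\sum_{|\alpha|\le k}(x-y)^\alpha U_\alpha(y)$ of $U$ is polynomial in $x$, so it is a product $v_1(x)u_1(y)$ of finite matrices. Since $U(x,y)=U(y,x)^*$, the kernel $u_1(x)^*v_1(y)^*$ has the same $k$-jet. Take $u=\binom{u_1}{v_1^*}$ and $\eta=\frac12\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
\end{proof}

We call $u$ a \emph{frame of order $k$}. It satisfies $vu=1$ and $v\,\D(u\psi)=\nabla\psi$. Write $\xi^\dagger=\xi^*\eta$ for columns and $T^\dagger=\eta^{-1}T^*\eta$ for $n\times n$ matrices. The matrix $e=uv$ satisfies $e=e^2=e^\dagger$. Formula \eqref{eq:ehat}, applied to $e$ in $\mathrm{Mat}_n(\A)$, gives $\hat e=\hat e\star\hat e=\hat e^\dagger$. Put $\tilde\psi=\hat e\star(u\psi)$.

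Consider expressions
\begin{equation}\label{eq:closedexpr}
\xi^\dagger\star T_1\star\dots\star T_m\star\xi'\quad(m\ge0)\qquad\text{and}\qquad\tr(T_1\star\dots\star T_m)\quad(m\ge1),
\end{equation}
where the $T_i$ arise from $\hat e$, and $\xi,\xi'$ from $\tilde\psi,\tilde\psi'$, by applying scalar differential operators.

\begin{lemma}[Independence of the frame]\label{lem:independent}
Modulo $\lambda^r$, an expression \eqref{eq:closedexpr} is the same for all frames of sufficiently high order. The resulting formal series is a local and gauge invariant function of $\nabla$, $\psi$ and $\psi'$.
\end{lemma}

\begin{proof}
Modulo $\lambda^r$, the matrix $\hat e$ is a star polynomial in $e$ without constant term. So the expression is a finite sum of multidifferential operators, which do not depend on the frame, applied to functions
\[
h\bigl(\psi(y_0),K(y_0,y_1)\cdots K(y_{l-1},y_l)\psi'(y_l)\bigr)
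\quad\text{or}\quad
\tr\bigl(K(y_1,y_2)\cdots K(y_l,y_1)\bigr).
\]
For large $k$ we may replace $K$ with $U$. The functions are then gauge invariant, and their jets on the diagonal are local in the fields.
\end{proof}

From now on expressions \eqref{eq:closedexpr} denote these series. As in \cite{BW}, a \emph{Hermitian deformation} of $(E,h)$ is a deformation $\bullet$ together with a sesquilinear series $\hat h=h+O(\lambda)$ of bidifferential operators such that $\hat h(\psi,\psi'\bullet a)=\hat h(\psi,\psi')\star a$ and $\overline{\hat h(\psi,\psi')}=\hat h(\psi',\psi)$.

\begin{proposition}[Deformed fibre metrics]\label{prop:metric}
The formula $\hat h_\nabla(\psi,\psi')=\tilde\psi^\dagger\star\tilde\psi'$ makes $\bullet_\nabla$ a Hermitian deformation, which is local and covariant in $\nabla$. For any fixed Hermitian deformation $\E$ of $(E,h)$ there are unitary equivalences $\Phi_\nabla$ from $(\bullet_\nabla,\hat h_\nabla)$ to $\E$ which are local in $\nabla$.
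\end{proposition}

\begin{proof}
Fix $r$ and a frame of high order. Replacing $U$ with $K$ in \eqref{eq:vectorcase} does not change $\bullet_\nabla$ modulo $\lambda^r$. After this replacement, consider the module map $j:\A^n\to\J$ given by $(j\xi)(x,y)=v(x)\xi(y)$. It satisfies $j(e\star\xi)=\ee j\xi$ and $j(u\psi)=\sss\psi$. Hence $j\tilde\psi=I\psi$. It is injective on $\hat e\star\A^n$, since the lowest coefficient of an element of this module is fixed by $uv$. Therefore $\psi\mapsto\tilde\psi$ is a module isomorphism onto $\hat e\star\A^n$. This proves the required identities modulo $\lambda^r$, and $r$ was arbitrary.

Let $\rho$ belong to $\E$ and put $T=\rho I_\nabla$. A local orthonormal basis of $E$ is a basis of both deformed modules, with Gram matrices $1+O(\lambda)$. So $T$ has an adjoint $T^*$ which is local in $\nabla$. Take $\Phi_\nabla=T(T^*T)^{-1/2}$.
\end{proof}

Now let the covariant derivative on $M$ be the Levi-Civita derivative of a semi-Riemannian metric $\gamma$. For $x\in M$ let $\partial_i$ be the coordinate vector fields of normal coordinates centred at $x$. Put
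\[
\tilde F_{ij}=\hat e\star(\partial_i\hat e\star\partial_j\hat e-\partial_j\hat e\star\partial_i\hat e)\star\hat e,\qquad
\tilde\psi_i=\hat e\star\partial_i\tilde\psi,
\]
and define, for a real mass $m$,
\begin{equation}\label{eq:lagrangian}
\mathcal L(\nabla,\psi)(x)=\Bigl(\tfrac14\gamma^{ik}\gamma^{jl}\tr(\tilde F_{ij}\star\tilde F_{kl})
+\gamma^{ij}(\tilde\psi_i^\dagger\star\tilde\psi_j)-m^2\,\tilde\psi^\dagger\star\tilde\psi\Bigr)(x).
\end{equation}

\begin{theorem}[The Yang--Mills Lagrangian]\label{thm:action}
The Lagrangian $\mathcal L$ is real, local and pointwise gauge invariant. Its classical limit is the Yang--Mills Lagrangian with a minimally coupled scalar field.

Suppose that $\star$ is the Weyl--Moyal product on flat $\mathbb R^d$ and $\E=\A^N$. Define $\hat\psi=\Phi_\nabla\psi$ and $\partial_i+\hat A_i\star{}=\Phi_\nabla\hat\nabla_{\partial_i}\Phi_\nabla^{-1}$. Then, in each order of $\lambda$, $\mathcal L$ differs by a total divergence from the usual noncommutative Lagrangian of $\hat A$ and $\hat\psi$.
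\end{theorem}

\begin{proof}
Normal coordinates depend smoothly on $x$ and are unique up to linear transformations. So \eqref{eq:lagrangian} is well defined, and Lemma~\ref{lem:independent} gives locality and invariance. Reality follows from $\tilde F_{ij}^\dagger=-\tilde F_{ij}$. For $\lambda=0$ the map $u$ identifies $\nabla$ with the connection $e\,\D$, whose curvature is $e\,\D e\,\D e\,e$. This gives the classical limit.

In the Weyl--Moyal case we use a global frame of high order and compute modulo $\lambda^r$. The map $\hat\psi\mapsto\tilde\psi$ is a unitary isomorphism from $\A^N$ onto $\hat e\star\A^n$. So $\tilde\psi=\hat u\star\hat\psi$ for a matrix $\hat u$ with $\hat u^\dagger\star\hat u=1$ and $\hat u\star\hat u^\dagger=\hat e$. The $\partial_i$ are derivations, and $j$ identifies $\hat\nabla_{\partial_i}$ with $\hat e\star\partial_i$. The curvature of the latter is $\tilde F_{ij}$. Hence
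\[
\tilde\psi_i=\hat u\star(\partial_i\hat\psi+\hat A_i\star\hat\psi),\qquad
\tilde F_{ij}=\hat u\star\bigl(\partial_i\hat A_j-\partial_j\hat A_i+[\hat A_i,\hat A_j]_\star\bigr)\star\hat u^\dagger .
\]
The factors $\hat u$ cancel in the matter terms. Under the trace they cancel up to star commutators, and these are total divergences.
\end{proof}

\begin{remark}
No cyclicity of the integral is needed for the invariance, because $\mathcal L$ is built from Wilson lines along polygons. This resembles the use of open Wilson lines as observables in \cite{GHI}. For a general structure group one applies \eqref{eq:lagrangian} to the bundles associated with unitary representations.
\end{remark}

\section{The noncommutative gauge group}\label{sec:group}

So far the classical gauge group has acted on a varying module. We now fix a Hermitian deformation $\E$ of $(E,h)$ and consider the group $\hat\G$ of its unitary automorphisms. For $\E=\A^N$ this is the group of star unitary matrices.

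Let $\G$ be the classical unitary gauge group and $\C$ the space of unitary connections, both with formal series as coefficients. Theorem~\ref{thm:closed} gives a bidifferential bijection $\rho':\Gamma^\infty(\End E)[[\lambda]]\to\End_\A\E$ with $\rho'(B)=B+O(\lambda)$. Define
\[
\kappa:\hat\G\to\G,\quad\rho'(B)\mapsto B(B^*B)^{-1/2},\qquad\text{and}\qquad
\hat g(g,\nabla)=\Phi_{g\cdot\nabla}\,g\,\Phi_\nabla^{-1}\in\hat\G,
\]
with $\Phi$ as in Proposition~\ref{prop:metric}.

\begin{lemma}\label{lem:bijection}
The map $\kappa$ is bijective. For each $\nabla\in\C$ the map $g\mapsto\hat g(g,\nabla)$ is a bijection from $\G$ onto $\hat\G$.
\end{lemma}

\begin{proof}
The composite $g\mapsto\kappa(\hat g(g,\nabla))$ is local and of the form $g+O(\lambda)$, hence bijective. It remains to show that $\kappa$ is injective. Let $\rho'(B)$ and $\rho'(B')$ be unitary with the same image. Their classical limits agree, so we can write $B'=B(1+\lambda^rb+\cdots)$ with $r\ge1$. Unitarity gives $b^*=-b$. The images then differ by the factor $1+\lambda^rb+\cdots$, so $b=0$. By induction $B=B'$.
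\end{proof}

We use $\kappa$ as a coordinate on $\hat\G$ when speaking of local maps.

\begin{definition}[Noncommutative gauge structure]
A noncommutative gauge structure is a local action $\triangleright$ of $\hat\G$ on $\C$ whose classical limit is the usual action on connections. Two such structures are equivalent if they are intertwined by a local map $S=\id+O(\lambda)$ of $\C$.
\end{definition}

The action is not required to be affine. For the Weyl--Moyal product the right hand side of \eqref{eq:SWpotential} gives an affine example.

\begin{theorem}[Existence and uniqueness]\label{thm:group}
For every Hermitian star product and every $\E$, the rule
\begin{equation}\label{eq:groupaction}
\hat g(g,\nabla)\triangleright\nabla=g\cdot\nabla
\end{equation}
defines a noncommutative gauge structure, and every other one is equivalent to it. The function $\mathcal L(\nabla,\Phi_\nabla^{-1}\xi)$ of $(\nabla,\xi)\in\C\times\E$ is pointwise invariant under $\hat\G$.
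\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bijection}, \eqref{eq:groupaction} is well defined and local. It is an action because $\hat g(gg',\nabla)=\hat g(g,g'\cdot\nabla)\,\hat g(g',\nabla)$. The element $\hat g(g,\nabla)$ sends $(\nabla,\Phi_\nabla\psi)$ to $(g\cdot\nabla,\Phi_{g\cdot\nabla}\,g\psi)$. So the invariance follows from Theorem~\ref{thm:action}.

Suppose that two structures $\triangleright$ and $\triangleright'$ agree modulo $\lambda^r$, where $r\ge1$. Then $V\triangleright'\nabla-V\triangleright\nabla=\lambda^rc+O(\lambda^{r+1})$, where the one-form $c=c(g,\nabla)$ is a local function of the classical limits of $V$ and $\nabla$. For the rest of the proof, fields do not depend on $\lambda$. The two action properties give
\begin{equation}\label{eq:cocycle}
c(g'g,\nabla)=c(g',g\cdot\nabla)+\Ad_{g'}c(g,\nabla).
\end{equation}
Fix a unitary connection with parallel transport $U^0$. For $x\in M$ and $k\in\mathrm U(E_x)$ consider the germ of a gauge transformation
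\[
n^\nabla_{x,k}(y)=U^0(y,x)\,k\,U^\nabla(x,y).
\]
It extends to $M$ because $\mathrm U(E_x)$ is connected. With the normalized Haar measure put
\[
b(\nabla)(x)=-\int_{\mathrm U(E_x)}\Ad_k^{-1}c(n^\nabla_{x,k},\nabla)(x)\,\D k .
\]
This is local in $\nabla$. We have $n^{g\cdot\nabla}_{x,k}\,g=n^\nabla_{x,kg(x)}$. Insert $g'=n^{g\cdot\nabla}_{x,k}$ in \eqref{eq:cocycle}, evaluate at $x$, apply $\Ad_k^{-1}$ and integrate. The result is
\[
c(g,\nabla)=b(g\cdot\nabla)-\Ad_gb(\nabla).
\]
Therefore $S_r=\id+\lambda^rb$ satisfies $S_r(V\triangleright\nabla)=V\triangleright'S_r\nabla$ modulo $\lambda^{r+1}$. Conjugate $\triangleright$ with $S_r$ and repeat. The composites of the $S_r$ converge in the $\lambda$-adic topology to an equivalence.
\end{proof}

\begin{corollary}[The formal equivalence]
Let $\triangleright'$ be any noncommutative gauge structure, and let $S$ be an equivalence from \eqref{eq:groupaction} to it. Then $(\nabla,\psi)\mapsto(S\nabla,\Phi_\nabla\psi)$ is a local bijection from the classical fields onto the noncommutative ones. It identifies the gauge orbits and their stabilizers.
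\end{corollary}

\section{The equivalence at finite noncommutativity}\label{sec:finite}

We now leave formal power series and solve the differential equation of \cite{SW}. The analytic tool is the energy method for symmetric hyperbolic systems, see \cite[Chap.~16]{Taylor}. Our coefficients are nonlocal and the product depends on the time variable, so we give the proofs in full.

\subsection{The deformed products}

We treat two cases together.
\begin{itemize}
\item[(T)] $M$ is a compact manifold without boundary, with an action of $\mathbb R^k/2\pi\mathbb Z^k$ and an invariant Riemannian metric.
\item[(R)] $M=\mathbb R^k$ with the action by translations. Here \emph{smooth} means that all derivatives are square integrable. Gauge transformations and other homomorphisms are sums of a constant and a smooth matrix.
\end{itemize}
Let $\partial_a$ and $\iota_a$ be the Lie derivative and the insertion for the $a$-th fundamental vector field. For a form $\alpha$ we write $\alpha_a=\iota_a\alpha$. A matrix-valued tensor field has a Fourier decomposition $u=\sum_mu^{(m)}$ with $\partial_au^{(m)}=\I m_au^{(m)}$. For a real antisymmetric matrix $\theta$ and $t\in\mathbb R$, the deformed product \cite{Rieffel,CL} is
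\begin{equation}
u\times_tv=\sum_{m,n}\mathrm e^{-\I t\theta^{ab}m_an_b/2}\,u^{(m)}v^{(n)} .
\end{equation}
On the right one uses the tensor product, or the wedge product for forms. In case (R) the sums are Fourier integrals, and $\times_t$ is the Moyal product.

\emph{From now on juxtaposition means $\times_t$.} This product is associative. The operators $\D$, $\iota_a$, $\partial_a$ and the Levi-Civita derivative $\nabla$ commute with the action, so they obey their usual Leibniz rules. For forms we have $(\alpha\beta)^*=(-1)^{|\alpha||\beta|}\beta^*\alpha^*$. With $c^{ab}=\frac{\I}{4}\theta^{ab}$,
\begin{equation}\label{eq:productdot}
\tfrac{\D}{\D t}(\alpha\beta)=\dot\alpha\beta+\alpha\dot\beta+2c^{ab}\partial_a\alpha\,\partial_b\beta .
\end{equation}
We write $[\alpha,\beta]$ and $\{\alpha,\beta\}$ for $\alpha\beta\mp(-1)^{|\alpha||\beta|}\beta\alpha$.

Let $\Lambda=(1+\nabla^*\nabla)^{1/2}$ and $\|u\|_s=\|\Lambda^su\|_{L^2}$, with the Hilbert--Schmidt norm on matrices. These norms define the topology on smooth fields. Put $\sigma=\dim M+k$ and $s_0=2\sigma+4$.

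\begin{lemma}[Estimates]\label{lem:estimates}
Let $s\ge s_0$ be even and let $H$ be a Hermitian matrix function. With constants independent of $t$ and $\theta$,
\begin{align}
\|uv\|_0&\le C\min\bigl(\|u\|_\sigma\|v\|_0,\ \|u\|_0\|v\|_\sigma\bigr),\label{eq:est0}\\
\|uv\|_{s-2}&\le C_s\|u\|_{s-2}\|v\|_{s-2},\label{eq:est1}\\
\|uv\|_s&\le C_s\bigl(\|u\|_{s-2}\|v\|_s+\|u\|_s\|v\|_{s-2}\bigr),\label{eq:est2}\\
|\RE\langle u,\{H,\partial_bu\}\rangle_0|&\le C\|H\|_{\sigma+1}\|u\|_0^2,\label{eq:est3}\\
|\RE\langle u,\{H,\partial_bu\}\rangle_s|&\le C_s\bigl(\|H\|_{s-2}\|u\|_s+\|H\|_s\|u\|_{s-2}\bigr)\|u\|_s.\label{eq:est4}
\end{align}
\end{lemma}

\begin{proof}
For fixed $m$, the product $u^{(m)}\times_tv$ is the pointwise product of $u^{(m)}$ with a translate of $v$. Hence $\|uv\|_0\le\sum_m\|u^{(m)}\|_{L^\infty}\|v\|_0$. The Sobolev and Cauchy--Schwarz inequalities give
\[
\sum_m\|u^{(m)}\|_{L^\infty}\le C\Bigl(\sum_m(1+|m|^2)^k\|u^{(m)}\|_{\dim M}^2\Bigr)^{1/2}\le C\|u\|_\sigma .
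\]
In case (R) the sum on the left is replaced with the $L^1$ norm of the Fourier transform, which has the same bound. Exchanging the roles of $u$ and $v$ completes \eqref{eq:est0}.

For \eqref{eq:est1} and \eqref{eq:est2}, expand the derivatives of $uv$ by the Leibniz rule. Apply \eqref{eq:est0} with the norm $\|\cdot\|_\sigma$ on the factor which carries fewer derivatives, and use $s/2+\sigma\le s-2$.

On Fourier components one checks that the $L^2$ adjoint of left or right multiplication by a matrix function $f$ is the corresponding multiplication by $f^*$. So $\{H,\cdot\}$ is symmetric. Since $\partial_b$ is skew-symmetric,
\[
2\RE\langle u,\{H,\partial_bu\}\rangle_0=-\langle u,\{\partial_bH,u\}\rangle_0 .
\]
This gives \eqref{eq:est3}. Finally, $\Lambda^s\{H,\partial_bu\}-\{H,\partial_b\Lambda^su\}$ is a sum of contracted products of $\nabla^iH$ and $\partial_b\nabla^ju$, with $i\ge1$ and $i+j\le s$. Each factor carries at most $s$ derivatives, and one of them carries at most $s/2$. Thus \eqref{eq:est4} follows from \eqref{eq:est0} and from \eqref{eq:est3} for $\Lambda^su$.
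\end{proof}

In particular the product of smooth fields is smooth, and it depends smoothly on $t$.

\subsection{The Seiberg--Witten equation as a hyperbolic system}

A \emph{potential} is a smooth matrix-valued one-form $A=-A^*$. At time $t$ it has the curvature $F=\D A+AA$ and the covariant differential $D=\D+[A,\cdot]$. The Seiberg--Witten equation is
\begin{equation}\label{eq:SW}
\dot A=-c^{ab}\{A_a,\partial_bA+F_b\}.
\end{equation}
This is the equation of \cite{SW} along the ray $t\theta$, written for anti-Hermitian potentials and, as in \cite{AC}, for differential forms. Its unique solution in formal power series in $t$ is the formal Seiberg--Witten map.

The estimate \eqref{eq:est4} does not apply directly, since $F_b$ contains the term $-\D A_b$. We therefore introduce an independent anti-Hermitian two-form $B$ and consider
\begin{equation}\label{eq:system}
\begin{aligned}
\dot A&=-c^{ab}\{A_a,\partial_bA+B_b\},\\
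\dot B&=-c^{ab}\{A_a,2\partial_bB+[A_b,B]\}+c^{ab}\{B_a,B_b\}.
\end{aligned}
\end{equation}
For $B=F$ the second line is the equation for the field strength in \cite{SW}. Both right hand sides are anti-Hermitian. The functions $H^b=c^{ab}A_a$ are Hermitian, and the only terms with derivatives are $-\{H^b,\partial_bA\}$ and $-2\{H^b,\partial_bB\}$. In this sense the system is symmetric hyperbolic.

\begin{lemma}[Propagation of zero]\label{lem:zero}
Let $A$ be a smooth curve of potentials on a compact interval. Let $u=(u_1,\dots,u_l)$ be a smooth curve of tuples of matrix-valued forms with
\[
\dot u_i=\nu_ic^{ab}\{A_a,\partial_bu_i\}+R_i,\qquad\nu_i\in\mathbb R,\qquad\|R_i\|_0\le C\|u\|_0 .
\]
If $u$ vanishes at one time, it vanishes identically.
\end{lemma}

\begin{proof}
By \eqref{eq:est3} we have $|\frac{\D}{\D t}\|u\|_0^2|\le C\|u\|_0^2$. Apply Gronwall's lemma.
\end{proof}

\begin{proposition}[Well-posedness]\label{prop:wellposed}
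There is an $\varepsilon>0$, depending only on $M$, its metric and the action, with the following property. For each $t_0$ and each smooth anti-Hermitian $w_0$, the system \eqref{eq:system} has a unique maximal smooth solution $w=(A,B)$ with $w(t_0)=w_0$. It is defined at least for
\begin{equation}\label{eq:lifespan}
|t-t_0|\,|\theta|\,\bigl(\|w_0\|_{s_0}+\|w_0\|_{s_0}^2\bigr)\le\varepsilon .
\end{equation}
For each $t_1$, the data whose solution reaches $t_1$ form an open set, and $w(t_1)$ depends continuously on them.
\end{proposition}

\begin{proof}
Write the system as $\dot w=\mathcal N_t(w)$. For even $s\ge s_0$, Lemma~\ref{lem:estimates} gives
\begin{align}
|\RE\langle w,\mathcal N_t(w)\rangle_s|&\le C_s|\theta|\bigl(\|w\|_{s-2}+\|w\|_{s-2}^2\bigr)\|w\|_s^2,\label{eq:energy}\\
|\RE\langle w-w',\mathcal N_t(w)-\mathcal N_t(w')\rangle_0|&\le C'\|w-w'\|_0^2,\label{eq:difference}
\end{align}
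where $C'$ depends on $\theta$ and on bounds for $\|w\|_{s_0}$ and $\|w'\|_{s_0}$. For \eqref{eq:difference} one uses \eqref{eq:est3} on the terms in which $w-w'$ is differentiated, and \eqref{eq:est0} on all others.

Let $\Pi_n$ be the spectral projection of $\Lambda$ for the interval $[1,n]$. It is orthogonal for every $\langle\cdot,\cdot\rangle_s$ and preserves anti-Hermitian forms. On its range all the norms are equivalent. So $\dot w_n=\Pi_n\mathcal N_t(w_n)$, with $w_n(t_0)=\Pi_nw_0$, is an ordinary differential equation in a Hilbert space with a locally Lipschitz right hand side.

By \eqref{eq:energy} for $s=s_0$ there is an $\varepsilon$ such that $w_n$ exists and satisfies $\|w_n\|_{s_0}\le2\|w_0\|_{s_0}$ on the interval \eqref{eq:lifespan}. For $s=s_0+2,s_0+4,\dots$, \eqref{eq:energy} and Gronwall's lemma then bound $\|w_n\|_s$ on the same interval, uniformly in $n$.

It follows that $(1-\Pi_n)\mathcal N_t(w_n)$ tends to zero in $L^2$, uniformly in $t$. By \eqref{eq:difference}, the $w_n$ are uniformly Cauchy in $L^2$. By the inequality $\|u\|_s^2\le\|u\|_0\|u\|_{2s}$, they are uniformly Cauchy in every norm. The limit solves \eqref{eq:system}, and the equation shows that it is smooth in $t$. Uniqueness follows from \eqref{eq:difference}.

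Finally, let $w$ be a solution between $t_0$ and $t_1$ with $\|w\|_{s_0}\le R$, and let $w'$ have nearby initial data. As long as $\|w'\|_{s_0}\le R+1$, the higher norms of $w'$ are bounded by \eqref{eq:energy}, and $\|w'-w\|_0$ is small by \eqref{eq:difference}. By interpolation $w'-w$ is small in any given norm. So $\|w'\|_{s_0}$ stays below $R+1$, and $w'$ extends to $t_1$ by \eqref{eq:lifespan}. This also proves the continuity.
\end{proof}

To return to \eqref{eq:SW} we need the following identities. They follow from the Leibniz rules, Cartan's formula and \eqref{eq:productdot}.
\begin{gather}
DF=0,\qquad D^2\alpha=[F,\alpha],\qquad DA_a=\partial_aA-F_a,\qquad D\partial_aA=\partial_aF,\label{eq:id1}\\
D\alpha_a=\partial_a\alpha+[A_a,\alpha]-\iota_aD\alpha,\qquad D\partial_a\alpha=\partial_aD\alpha-[\partial_aA,\alpha],\label{eq:id2}\\
\dot F=D\dot A+c^{ab}\{\partial_aA,\partial_bA\},\qquad
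\tfrac{\D}{\D t}D\alpha=D\dot\alpha+[\dot A,\alpha]+2c^{ab}\{\partial_aA,\partial_b\alpha\}.\label{eq:id3}
\end{gather}
Moreover, for two families of one-forms the expression $c^{ab}\{\beta_a,\beta'_b\}$ is symmetric in $\beta$ and $\beta'$.

\begin{proposition}[The constraint]\label{prop:constraint}
If $A$ solves \eqref{eq:SW}, then $(A,F)$ solves \eqref{eq:system}. Conversely, if a solution of \eqref{eq:system} satisfies $B=F$ at one time, it does so at all times.
\end{proposition}

\begin{proof}
Assume the first line of \eqref{eq:system}. Put $G_a=\partial_aA+B_a$, $Z=B-F$ and $Y=DZ=DB$. Then $DG_b=\partial_bF+\partial_bB+[A_b,B]-Y_b$. By \eqref{eq:id1} and \eqref{eq:id3},
\begin{align*}
\dot F&=c^{ab}\bigl(\{\partial_aA,\partial_bA\}-\{\partial_aA-F_a,G_b\}-\{A_a,DG_b\}\bigr)\\
&=c^{ab}\bigl(\{F_a,B_b\}-\{\partial_aA,Z_b\}-\{A_a,\partial_bF+\partial_bB+[A_b,B]-Y_b\}\bigr).
\end{align*}
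For $B=F$ this is the second line of \eqref{eq:system}, which proves the first claim.

Now let $(A,B)$ solve \eqref{eq:system}. Subtracting the formula for $\dot F$ from that for $\dot B$ gives
\begin{equation}\label{eq:Z}
\dot Z=c^{ab}\bigl(\{G_a,Z_b\}-\{A_a,\partial_bZ+Y_b\}\bigr).
\end{equation}
On a compact interval, write $\equiv$ for equality up to terms whose $L^2$ norm is at most $C(\|Z\|_0+\|Y\|_0)$. By \eqref{eq:id2} and $DY=[F,Z]$ we have
\[
DZ_b\equiv\partial_bZ,\qquad D\partial_bZ\equiv\partial_bY,\qquad DY_b\equiv\partial_bY .
\]
Apply $D$ to \eqref{eq:Z} and use \eqref{eq:id3}. This gives
\[
\dot Y\equiv c^{ab}\bigl(\{2\partial_aA-G_a-DA_a,\ \partial_bZ\}-2\{A_a,\partial_bY\}\bigr).
\]
Here $2\partial_aA-G_a-DA_a=-Z_a$. Since $\|\partial_bZ\|_\sigma$ is bounded, the first term is $\equiv0$ by \eqref{eq:est0}. So Lemma~\ref{lem:zero} applies to $(Z,Y)$.
\end{proof}

\subsection{Gauge transformations}

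For potentials $A$ and $A'$, possibly of different ranks, let
\[
\Par_t(A,A')=\{g\mid \D g+A'g-gA=0\}
\]
be the space of parallel homomorphisms at time $t$. The gauge transformations from $A$ to $A'$ are its unitary elements. We transport these spaces by a linear equation, namely the one which governs infinitesimal gauge parameters in \cite{SW}.

\begin{proposition}[Transport of parallel homomorphisms]\label{prop:transport}
Let $A$ and $A'$ solve \eqref{eq:SW} on a compact interval which contains $0$ and $t$. Then
\begin{equation}\label{eq:g}
\dot g=-c^{ab}\bigl(A'_a\,\partial_bg+\partial_bg\,A_a\bigr)
\end{equation}
has a unique smooth solution on the whole interval for any value prescribed at any one time. The map $g(0)\mapsto g(t)$ is a linear bijection from $\Par_0(A(0),A'(0))$ onto $\Par_t(A(t),A'(t))$. It preserves identities, products and adjoints.
\end{proposition}

\begin{proof}
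A direct sum of solutions of \eqref{eq:SW} is a solution, and $g$ can be viewed as one block of an endomorphism of the sum. So we may assume $A'=A$. The equation is then $\dot g=-c^{ab}\{A_a,\partial_bg\}$, and it preserves the block structure. In case (R) the constant part of $g$ does not enter and stays fixed. By \eqref{eq:est4} we have the linear estimate $|\frac{\D}{\D t}\|g\|_s^2|\le C_s\|g\|_s^2$. The approximation argument of Proposition~\ref{prop:wellposed} therefore gives existence on the whole interval. Lemma~\ref{lem:zero} gives uniqueness.

Put $\chi=Dg$ and $G_a=\partial_aA+F_a$. By \eqref{eq:id1} and \eqref{eq:id2}, and since $[A_a,g]=\chi_a-\partial_ag$,
\begin{align*}
D\dot g&=-c^{ab}\bigl(\{\partial_aA-F_a,\partial_bg\}+\{A_a,\partial_b\chi-[\partial_bA,g]\}\bigr),\\
[\dot A,g]&=-c^{ab}\bigl(\{\chi_a,G_b\}+\{G_a,\partial_bg\}+\{A_a,[G_b,g]\}\bigr).
\end{align*}
Insert these in \eqref{eq:id3}. The terms with $\partial_bg$ cancel, and $[F_b,g]=\iota_bD\chi$. We obtain
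\begin{equation}\label{eq:chi}
\dot\chi=-c^{ab}\bigl(\{A_a,\partial_b\chi+\iota_bD\chi\}+\{\chi_a,G_b\}\bigr).
\end{equation}
This says that $A+\delta\chi$ solves \eqref{eq:SW} over $\mathbb C[\delta]/(\delta^2)$. Its curvature is $F+\delta D\chi$. The first part of Proposition~\ref{prop:constraint} is an algebraic computation which does not use the reality of $A$. So $(\chi,D\chi)$ solves the linearization of \eqref{eq:system} at $(A,F)$. This linearization has the form required in Lemma~\ref{lem:zero}. Thus $g$ is parallel at all times if it is parallel at one time, which proves the bijection.

The constant $1$ solves \eqref{eq:g}, and $g^*$ solves it when $g$ does. Let $g$ and $g'$ be parallel solutions. Then $[A_a,g]=-\partial_ag$, and likewise for $g'$. By \eqref{eq:productdot},
\[
\tfrac{\D}{\D t}(g'g)+c^{ab}\{A_a,\partial_b(g'g)\}
=c^{ab}\bigl(2\partial_ag'\partial_bg+[A_a,g']\partial_bg-\partial_bg'[A_a,g]\bigr)=0 .
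\]
So $g'g$ is a solution as well.
\end{proof}

Let $\mathcal U_t$ be the set of potentials at time $0$ whose solution of \eqref{eq:SW} reaches time $t$. Let $\hat{\mathcal U}_t$ be the set of potentials at time $t$ whose solution reaches time $0$.

\begin{theorem}[The Seiberg--Witten equivalence]\label{thm:main}
In both cases \textup{(T)} and \textup{(R)}, for every rank, every $\theta$ and every $t$, the following holds.
\begin{enumerate}
\item The sets $\mathcal U_t$ and $\hat{\mathcal U}_t$ are open. Each contains all potentials with $|t|\,|\theta|\,(\varrho+\varrho^2)\le\varepsilon$, where $\varrho=\|(A,F)\|_{s_0}$ and $F$ is the curvature at time $0$ or $t$, respectively.
\item The map $\SW_t:A(0)\mapsto A(t)$ is a homeomorphism from $\mathcal U_t$ onto $\hat{\mathcal U}_t$. It preserves direct sums, and $\SW_t(A)$ is flat if and only if $A$ is flat.
\item For $A,A'\in\mathcal U_t$, the gauge transformations from $A$ to $A'$ correspond bijectively to the noncommutative gauge transformations from $\SW_t(A)$ to $\SW_t(A')$. The correspondence respects composition. In particular, $A$ and $A'$ are gauge equivalent if and only if their images are, and $A$ and $\SW_t(A)$ have isomorphic stabilizers.
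\item For each $A$ the curve $t\mapsto\SW_t(A)$ is smooth, and its Taylor series at $t=0$ is the formal Seiberg--Witten map.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:constraint}, the solutions of \eqref{eq:SW} are the solutions of \eqref{eq:system} with initial data $(A,F)$. The map $A\mapsto(A,F)$ is continuous. So Proposition~\ref{prop:wellposed}, applied in both directions of time, gives (i) and the homeomorphism in (ii). Direct sums are preserved by uniqueness. The assertion on flatness is Lemma~\ref{lem:zero} applied to the second line of \eqref{eq:system}.

The bijection of Proposition~\ref{prop:transport} preserves identities, products and adjoints, and so does its inverse. It therefore restricts to a bijection of the unitary elements, which is (iii). The Taylor series of a smooth solution solves \eqref{eq:SW} formally, which gives (iv).
\end{proof}

\subsection{Nontrivial bundles and breakdown}

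We now restrict to case (T). A \emph{presentation} at time $t$ is a pair $(A,e)$ of a potential and a projection $e=e^*=ee$ in $\Par_t(A,A)$. It presents the image of $e$, a Hermitian projective module with the compatible connection $\D+A$. The parallel homomorphisms between two presented modules are $e'\Par_t(A,A')e$.

\begin{corollary}[Nontrivial bundles]\label{cor:bundles}
Given $\theta$, $N$ and $R$, there is a $t_0>0$ such that the following holds for $|t|\le t_0$. Consider all Hermitian bundles of rank at most $N$ with a unitary connection whose curvature, together with its covariant derivatives up to order $s_0+1$, is bounded by $R$. Equation \eqref{eq:SW} assigns to each of them a Hermitian projective module with compatible connection over $(C^\infty(M),\times_t)$, unique up to canonical unitary isomorphism. This assignment is a functor which is bijective on parallel homomorphisms and preserves adjoints.
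\end{corollary}

\begin{proof}
Fix a finite cover of $M$ by coordinate balls with compact closures in larger charts, and subordinate functions with $\sum\phi_i^2=1$. Let $\tau_i$ be a radial unitary trivialization over the $i$-th ball. In radial gauge $A_\nu(x)=\int_0^1r\,x^\mu F_{\mu\nu}(rx)\,\D r$. By induction on the number of derivatives, the local potentials are bounded in $C^{s_0+1}$ in terms of $N$ and $R$. The transition functions are then bounded in $C^{s_0+2}$.

The map $u=(\phi_i\tau_i)_i$ embeds the bundle isometrically in a trivial one. Put $e=uu^*$, and extend the given connection by $(1-e)\D$ on the complement. This is a presentation $(A,e)$ at time $0$, with $A$ bounded in $C^{s_0+1}$. By Theorem~\ref{thm:main}, $A$ lies in $\mathcal U_t$ for all $|t|\le t_0$, with a uniform $t_0$.

By Proposition~\ref{prop:transport}, $(A(t),e(t))$ is again a presentation, and the spaces of parallel homomorphisms correspond. For two presentations of the same bundle with potentials in $\mathcal U_t$, the identity of the bundle is transported to the required unitary isomorphism.
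\end{proof}

The last result shows that the domain has to be restricted. For constant curvature its bound is the position of the pole found in \cite{SW}.

\begin{proposition}[Breakdown]
Let $M=\mathbb R^2/2\pi\mathbb Z^2$ and $\vartheta=\theta^{12}$. Let $(A,e)$ present a bundle of rank $N$ and degree $m$ at time $0$, with $\vartheta m>0$. Then the solution of \eqref{eq:SW} starting at $A$ does not reach $t=2\pi N/(\vartheta m)$.
\end{proposition}

\begin{proof}
Transport $e$ by \eqref{eq:g}. The functional $\int\tr$ is a trace for every $\times_t$. Put $J=c^{ab}\int\tr(A_a\partial_be)$, so that $\frac{\D}{\D t}\int\tr e=-2J$. Integration by parts gives $c^{ab}\int\tr(e\,\partial_aA_b)=J$. The relation $\partial_be=[e,A_b]$ gives $c^{ab}\int\tr(eA_aA_b)=-J/2$. With $F_{ab}=\partial_aA_b-\partial_bA_a+[A_a,A_b]$ we obtain $c^{ab}\int\tr(eF_{ab})=J$. Hence
\[
\frac{\D}{\D t}\int\tr e=-\I\vartheta\int\tr(eF_{12}).
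\]
The Chern number $\frac{\I}{2\pi}\int\tr(eF_{12})$ of a projective module over the noncommutative two-torus is an integer \cite{Connes}. It is continuous in $t$, so it equals $m$. Thus $\int\tr e=4\pi^2N-2\pi\vartheta mt$. As long as the solution exists we have $e\ne0$, and therefore $\int\tr e=\|e\|_0^2>0$.
\end{proof}

\end{document}
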